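\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[linktoc=all]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\bbar}{\overline}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diff}{Diff}

\begin{document}

\title{$h$-principle for stratified spaces without flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mj and Sen proved the parametric $h$-principle for a stratified continuous sheaf whose sheaves on the strata and whose homotopy fiber sheaves are flexible. We replace flexibility by a strictly weaker hypothesis, the $h$-principle with boundary conditions at the frontier of a stratum. This is the weakest hypothesis under which attaching a stratum always preserves the $h$-principle. We also prove that
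\begin{enumerate}
\item the hypotheses of Mj and Sen are necessary and sufficient for the relative parametric $h$-principle,
\item no condition on the sheaves on the strata and the homotopy fiber sheaves is necessary and sufficient for the absolute one.
\end{enumerate}
As an application, we determine the stratified spaces on which Gromov's theorem for open manifolds holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic theorem of Gromov \cite[p.~76]{Gro} says that a flexible sheaf on a polyhedron satisfies the parametric $h$-principle. Mj and Sen \cite{MS} developed this theory over a stratified space $X$. A \emph{stratified continuous sheaf} $\FF$ in their sense has a continuous sheaf $\FF_{\bbar L}$ on the closure of each stratum $L$, and restriction morphisms $\res^L_S:\FF_{\bbar L}|\bbar S\to\FF_{\bbar S}$ for $S<L$. It gives two kinds of sheaves on manifolds:
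\[
\FF_S=\FF_{\bbar S}|S,\qquad \HH^L_S=\hofib\big(\res^L_S:\FF_{\bbar L}|S\to\FF_S\big).
\]
The homotopy fiber depends on a base section of $\FF_S$. In this introduction, a condition on $\HH^L_S$ is imposed for every local base section (see Remark \ref{rmk-base}). Their main theorem is the following.

\begin{theorem}\cite[Theorem 1.4]{MS}\label{thm-ms}
If all the sheaves $\FF_S$ and $\HH^L_S$ are flexible, then $\FF$ satisfies the parametric $h$-principle.
\end{theorem}

Many sheaves satisfy the $h$-principle without being flexible. Submersions of open manifolds are the classical example. When $X$ has just two strata, \cite[Section 4.4.1]{MS} shows that the parametric $h$-principle is enough on the closed stratum, provided the sheaf on the open stratum is flexible. On the other hand, \cite[Section 4.4.4]{MS} shows that the parametric $h$-principle is not enough on the open stratum. This leaves two questions.

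\begin{qn}\label{qn-weakest}
How far can flexibility be weakened in Theorem \ref{thm-ms}?
\end{qn}

\begin{qn}\label{qn-iff}
Do the sheaves $\FF_S$ and $\HH^L_S$ decide whether $\FF$ satisfies the $h$-principle?
\end{qn}

\subsection{Statement of results}
Let $\GG$ be a continuous sheaf on a stratum $S$, and let $\partial S=\bbar S\setminus S$ be the frontier. For an open set $V\subset\bbar S$, a \emph{boundary condition} is a germ of a section of $\GG$ on a deleted neighborhood of $V\cap\partial S$. Fix a family $\sigma$ of boundary conditions parametrized by a disk $D$. Consider the space of pairs $(a,s)$, where $a\in D$ and $s$ is a section over $V\cap S$ with boundary condition $\sigma(a)$. We say that $\GG$ satisfies the \emph{frontier $h$-principle} if the inclusion of this space in its formal analog is always a weak homotopy equivalence (Definition \ref{def-front}).

Flexible sheaves have this property. On a closed stratum it is just the parametric $h$-principle. It also holds for non-flexible sheaves on strata that are not closed, for instance for functions with positive derivative on $(0,\infty)\subset[0,\infty)$. Our main theorem is the following (see Theorem \ref{thm-main}).

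\begin{theorem}\label{thm-main-intro}
If all the sheaves $\FF_S$ and $\HH^L_S$ satisfy the frontier $h$-principle, then $\FF$ satisfies the parametric $h$-principle. More generally, it suffices that $\FF_{\bbar L}|S$ satisfy the frontier $h$-principle for all $S\le L$.
\end{theorem}

The new hypothesis is optimal in the following sense, which is our answer to Question \ref{qn-weakest} (see Section \ref{sec-opt}).

\begin{theorem}\label{thm-opt}
For a continuous sheaf $\GG$ on a stratum $S$, the following are equivalent.
\begin{enumerate}
\item $\GG$ satisfies the frontier $h$-principle.
\item Let $Y$ be any stratified space which contains $\bbar S$ as a closed union of strata, and in which $S$ is open. Let $\EE$ be any continuous sheaf on $Y$ with $\EE|S=\GG$. If $\EE|(Y\setminus S)$ satisfies the parametric $h$-principle, then so does $\EE$.
\end{enumerate}
\end{theorem}

This does not say that the hypothesis of Theorem \ref{thm-main-intro} is necessary for an individual $\FF$. No sufficient condition of this kind can be necessary: Proposition \ref{prop-eg} gives two stratified sheaves with the same $\FF_S$ and $\HH^L_S$, only one of which satisfies the parametric $h$-principle. A necessary and sufficient condition has to involve the maps that attach the strata, as in Proposition \ref{prop-attach}.

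For the \emph{relative} parametric $h$-principle, in contrast, Question \ref{qn-iff} has a positive answer (see Theorem \ref{thm-flex}).

\begin{theorem}\label{thm-flex-intro}
The following are equivalent.
\begin{enumerate}
\item All the sheaves $\FF_S$ and $\HH^L_S$ are flexible.
\item $\FF$ is flexible.
\item $\FF$ satisfies the relative parametric $h$-principle.
\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem \ref{thm-ms} can be strengthened, and the stronger statement has a converse. It also follows that Theorem \ref{thm-ms} applies only to flexible sheaves.

Theorem \ref{thm-main-intro} applies to a larger geometric class. Call $X$ \emph{open} if no component of a stratum of positive dimension has compact closure. Call $\FF$ \emph{locally invariant} if each $\FF_{\bbar L}|S$, $S\le L$, is invariant under local diffeomorphisms of $S$ near every point (Section \ref{sec-diff}).

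\begin{theorem}\label{thm-open}
For a stratified space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is open.
\item Every locally invariant stratified continuous sheaf on $X$ for which all $\FF_S$ and $\HH^L_S$ are microflexible satisfies the parametric $h$-principle.
\end{enumerate}
\end{theorem}

For invariant microflexible sheaves, \cite[Theorem 1.6]{MS} gives the $h$-principle after restriction to a subspace of positive codimension. Theorem \ref{thm-open} gives it on $X$ itself. With one stratum, it is Gromov's theorem on open manifolds \cite[Section 2.2.2]{Gro}. An equivariant version of Gromov's theorem, with a non-closedness condition on orbit types, is due to Bierstone \cite{Bie}. On manifolds, $h$-principles with a fixed boundary condition have been studied by Dotto \cite{Dot} and Kupers \cite{Kup}, among others.

\subsection{Outline of the paper}
Section \ref{sec-prel} fixes conventions and recalls the facts we need from \cite{Gro}. In Section \ref{sec-flex} we prove Theorem \ref{thm-flex-intro}, together with its microflexible analog. Section \ref{sec-h} introduces the frontier $h$-principle and proves Theorems \ref{thm-main-intro} and \ref{thm-opt}. In Section \ref{sec-micro} we verify the frontier $h$-principle for invariant microflexible sheaves on connected strata with noncompact closure. We then deduce Theorem \ref{thm-open} and a stratified form of Phillips' submersion theorem.

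\section{Stratified spaces and continuous sheaves}\label{sec-prel}

\subsection{Stratified spaces}
All polyhedra are countable, locally compact and finite dimensional. A \emph{stratified space} is a polyhedron $X$ with a locally finite partition into locally closed smooth manifolds, the \emph{strata}, such that
\begin{enumerate}
\item the closure of a stratum is a union of strata,
\item for some triangulation of $X$, every stratum is a union of open simplices.
\end{enumerate}
By Goresky's triangulation theorem \cite{Gor}, this covers the abstractly stratified spaces of \cite{MS}. We write $S\le L$ if $S\subset\bbar L$. If $S<L$, then $\dim S<\dim L$. The components of the strata form a locally finite family.

\subsection{Continuous sheaves}
A \emph{space} of sections is always a quasitopological space. We use Yamazaki's formulation \cite[Section 1.1]{Yam}. A space $A$ is specified by its sets of \emph{families} $P\to A$, where $P$ runs over closed subsets of simplices. Families can be pulled back along continuous maps and glued over finite closed covers. Limits and filtered colimits are computed on families. In particular, a family of germs is the same thing as a germ of families, as in \cite{Gro,MS}.

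The singular complex of a space is a Kan complex, so the usual facts about weak homotopy equivalences and Serre fibrations apply. We call these simply \emph{equivalences} and \emph{fibrations}. Equivalences are preserved by filtered colimits and by pullback along fibrations.

Put $I=[0,1]$. The letter $D$ denotes a closed disk of any dimension. A \emph{test problem} for $f:E\to E'$ is a map $g:D\to E'$ together with a lift of $g|\partial D$ to $E$. A \emph{solution} is an extension $e:D\to E$ of this lift together with a homotopy from $g$ to $fe$ rel $\partial D$. The map $f$ is an equivalence if and only if every test problem has a solution. It is enough that every test problem be homotopic, through test problems, to one for which the lift extends to a lift of $g$.

A \emph{continuous sheaf} $\GG$ is a sheaf of spaces. For any subset $A$ of the base, put $\GG(A)=\varinjlim_{U\supset A}\GG(U)$, with $U$ open. Our base spaces are metrizable, so $\GG(A)$ is the space of sections of $\GG|A$ \cite[II.3.3.1]{God}. Hence families of sections over two sets that are closed in their union can be glued if they agree over the intersection.

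A map is a \emph{microfibration} if every homotopy lifting problem parametrized by a compact polyhedron can be solved on some initial time interval $[0,\varepsilon]$. The sheaf $\GG$ is \emph{(micro)flexible} if $\GG(K')\to\GG(K)$ is a (micro)fibration for all compact $K\subset K'$. Both properties pass to restrictions.

Let $q:\EE\to\BB$ be a morphism of continuous sheaves, and let $\psi$ be a section of $\BB$ over an open set $W$. The sheaf $\hofib(q;\psi)$ on $W$ is given by
\[
U\mapsto\{(e,\gamma): e\in\EE(U),\ \gamma:I\to\BB(U),\ \gamma(0)=qe,\ \gamma(1)=\psi|U\}.
\]
For a stratified sheaf $\FF$ and a local section $\psi$ of $\FF_S$, put $\HH^L_S(\psi)=\hofib(\res^L_S;\psi)$. As in \cite{MS}, $\FF$ is said to be (micro)flexible, or to satisfy an $h$-principle, if every $\FF_{\bbar L}$ has the property in question.

The next lemma is standard; compare \cite[Section 4.4.1]{MS}.

\begin{lemma}\label{lem-closed}
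Let $\GG$ be flexible, let $Y$ be a locally closed subset of the base, and let $A$ be closed in $Y$. Then $\GG(Y)\to\GG(A)$ is a fibration.
\end{lemma}

\begin{proof}
Choose compact sets $\emptyset=K_0\subset K_1\subset\cdots$ in $Y$ whose interiors cover $Y$. A lift over $A\cup K_i$ extends over $A\cup K_{i+1}$, by flexibility for the pair $(A\cap K_{i+1})\cup K_i\subset K_{i+1}$ and gluing. These lifts define a lift over $Y$.
\end{proof}

\subsection{Formal sections}
Let $\GG$ be a continuous sheaf on a polyhedron. Gromov's sheaf $\GG^\bullet$ of \emph{formal sections} has as its sections, locally, the continuous maps $N\to\GG(N)$, $x\mapsto s_x$, with $N$ open. The constant maps give a natural morphism $\Delta:\GG\to\GG^\bullet$. The sheaf $\GG$ satisfies the \emph{parametric $h$-principle} if $\GG(U)\to\GG^\bullet(U)$ is an equivalence for every open $U$.

Evaluation at $x$ is a left inverse of $\Delta$ on the stalk at $x$. We may therefore regard $\GG$ as a subsheaf of $\GG^\bullet$. Families that lie in $\GG$ are called \emph{holonomic}.

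\begin{theorem}\cite[pp.~76--77]{Gro}\label{thm-gromov}
The following hold over a polyhedron.
\begin{enumerate}
\item $\GG^\bullet$ is flexible, and $\Delta$ is an equivalence on every stalk.
\item A morphism of flexible sheaves which is an equivalence on every stalk is an equivalence over every open set.
\end{enumerate}
\end{theorem}

See also \cite[Lemmas 0.2, 0.3]{Yam}. Passing to colimits, we may replace the open set in (2) by an arbitrary subset.

\begin{defn}
$\GG$ satisfies the \emph{relative parametric $h$-principle} for a pair $A\subset Y$ if the following holds for all compact polyhedral pairs $(P,Q)$. Every family $P\to\GG^\bullet(Y)$ which is holonomic over $A$ and on $Q$ can be deformed to a holonomic family by a homotopy that is constant over $A$ and on $Q$. When no pair is specified, we require this for all compact pairs.
\end{defn}

The following is well known; compare \cite[Lemma 3.16]{Kup}.

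\begin{lemma}\label{lem-rel}
Let $T$ be a closed subpolyhedron such that $\GG|T$ is flexible. Then $\GG$ satisfies the relative parametric $h$-principle for all pairs $A\subset Y$ of closed subsets of $T$. Conversely, a sheaf that satisfies it for all compact pairs is flexible.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-gromov} to $\GG|T\to\GG^\bullet|T$. With Lemma \ref{lem-closed}, it shows that
\[
\GG(Y)\to\GG(A)\times_{\GG^\bullet(A)}\GG^\bullet(Y)
\]
is an equivalence between fibrations over $\GG(A)$. So a family in the target which lies in the source on $Q$ can be deformed into the source fiberwise and rel $Q$.

For the converse, take a lifting problem for $\GG(K')\to\GG(K)$ parametrized by $P$. Solve it in $\GG^\bullet$, and make the solution holonomic relative to $K$ and to $P\times\{0\}\subset P\times I$.
\end{proof}

\section{Flexibility across strata}\label{sec-flex}

We show that flexibility can be tested on the pieces of a decomposition, and on the base and the homotopy fibers of a morphism.

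\subsection{A sum theorem}
The following argument is modeled on the extension of sections of soft sheaves \cite[II.3]{God} and on Gromov's localization lemma \cite[p.~79]{Gro}.

\begin{lemma}\label{lem-sum}
Let $Y$ be locally compact, separable and metrizable, and let $\{Y_i\}$ be a countable cover of $Y$ by locally closed sets. If every $\GG|Y_i$ is (micro)flexible, then so is $\GG$.
\end{lemma}

\begin{proof}
Each $Y_i$ is $\sigma$-compact, so we may assume that the sets $Y_1,Y_2,\dots$ are compact. Let $K\subset K'$ be compact. Suppose that we are given $s:P\to\GG(K')$ and a homotopy of $s|K$.

We extend the homotopy over compact sets $K=N_0\subset N_1\subset\cdots\subset K'$, always starting at $s$. Suppose it is defined over $N_{i-1}$. The hypothesis for the pair $N_{i-1}\cap Y_i\subset K'\cap Y_i$, followed by gluing, extends it over $N_{i-1}\cup(K'\cap Y_i)$. The result is a germ along this set. So it is defined, and starts at $s$, over some compact neighborhood $N_i$ of this set in $K'$.

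The interiors of the $N_i$ in $K'$ cover $K'$. Hence $N_i=K'$ for some $i$. In the microflexible case, the time interval has been shortened only finitely many times.
\end{proof}

\subsection{Homotopy fibers}
We shall need the relative form of the lifting property. Let $(P,Q)$ be a compact polyhedral pair, and put $J=P\times\{0\}\cup Q\times I$. For a fibration $E\to B$, any lift $e$ over $J$ of a map $b:P\times I\to B$ extends over $P\times I$.

For a microfibration it extends over some $P\times[0,\varepsilon]$, by a device of Str\o m \cite{Str}. Let $r_u$ be a homotopy rel $J$ from a retraction $r_0:P\times I\to J$ to the identity, and let $d$ be the distance to $J$. Put $H(x,u)=b(r_{\min(1,u/d(x))}(x))$ for $x\notin J$, and $H(x,u)=b(x)$ for $x\in J$. Lift $H$ to $\widetilde H$ for $u\le\varepsilon$, starting at $er_0$. Then $x\mapsto\widetilde H(x,d(x))$ is the required extension. When $P$ is a simplex, this uses only lifting problems parametrized by disks. By induction over simplices, microfibrations can therefore be tested on disks, just as fibrations can.

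Call a collection $\Psi$ of local sections of $\BB$ \emph{full} if every path component of every stalk of $\BB$ contains the germ of a member of $\Psi$.

\begin{lemma}\label{lem-hofib}
Let $q:\EE\to\BB$ be a morphism with $\BB$ (micro)flexible.
\begin{enumerate}
\item If $\EE$ is (micro)flexible, then so is $\hofib(q;\psi)$ for every local section $\psi$.
\item If $\hofib(q;\psi)$ is (micro)flexible for every $\psi$ in a full collection $\Psi$, then so is $\EE$.
\end{enumerate}
\end{lemma}

The flexible case of (1) is due to Gromov \cite[p.~77]{Gro}.

\begin{proof}
We give the proof for flexible sheaves. For microflexible ones, shorten the time interval after each of the finitely many lifts.

(1) To lift a homotopy of pairs $(e,\gamma)$ parametrized by $P$, first lift the homotopy of $e$. Regard $\gamma$ as a family parametrized by $P\times I$. Its lift is now prescribed on $P\times\partial I$, by $qe$ and $\psi$. The relative lifting property for $\BB$ finishes the argument.

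(2) Let $K\subset K'$ be compact. Let $e_0:D\to\EE(K')$, and let $e:D\times I\to\EE(K)$ be a homotopy of $e_0|K$. Fix $d_0\in D$. Since $\Psi$ is full, $K'$ is a finite union of compact sets $C$ such that $qe_0(d_0)|C$ is joined by a path in $\BB(C)$ to $\psi|C$, for some $\psi\in\Psi$ defined near $C$. We can extend $e$ over these sets one at a time. So we may assume that $K'$ is one of them.

Lift $qe$ to $\beta:D\times I\to\BB(K')$, starting at $qe_0$. The space $D\times I$ is contractible and $\beta(d_0,0)$ lies in the path component of $\psi$. Hence there is a homotopy $\gamma$ from $\beta$ to the constant map $\psi$. The maps
\begin{gather*}
(e_0,\gamma|D\times\{0\}):D\to\hofib(q;\psi)(K'),\\
(e,\gamma|K):D\times I\to\hofib(q;\psi)(K)
\end{gather*}
form a lifting problem for $\hofib(q;\psi)$. The first component of a solution is the required lift of $e$.
\end{proof}

\subsection{Flexibility from stratumwise conditions}

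\begin{theorem}\label{thm-flex}
For a stratified continuous sheaf $\FF$, the following are equivalent.
\begin{enumerate}
\item Every $\FF_S$ is flexible, and for all $S<L$ the sheaf $\HH^L_S(\psi)$ is flexible for every $\psi$ in some full collection of local sections of $\FF_S$.
\item Every $\FF_S$ and every $\HH^L_S(\psi)$ is flexible.
\item $\FF$ is flexible.
\item $\FF$ satisfies the relative parametric $h$-principle.
\end{enumerate}
Conditions (1)--(3) remain equivalent with ``microflexible'' in place of ``flexible''.
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem-hofib}(2), the restriction of $\FF_{\bbar L}$ to every stratum of $\bbar L$ is (micro)flexible. Lemma \ref{lem-sum} gives (3). Lemma \ref{lem-hofib}(1) shows that (3) implies (2), and (2) clearly implies (1). Finally, (3) and (4) are equivalent by Lemma \ref{lem-rel}.
\end{proof}

\begin{rmk}\label{rmk-base}
For ease of exposition, \cite{MS} fixes a single global base section. This is a full collection when the stalks of $\FF_S$ are path connected. In general one section is not enough, even for the conclusion of Theorem \ref{thm-ms}.

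To see this, let $X=\bbar L=S^1\times[0,1)$ and $S=S^1\times\{0\}$. Let $\GG$ be the sheaf of real functions on $S$ with positive derivative, and let $*$ be the one-point sheaf. Take $\FF_{\bbar L}$ to be the direct image of the coproduct $*\sqcup\GG$, mapping in the obvious way to $\FF_S=*\sqcup *$. Then $\FF_L$, $\FF_S$ and the homotopy fiber over the first summand are flexible. But $\GG$ has a global formal section and no global section, so the $h$-principle fails.
\end{rmk}

\begin{rmk}
In \cite[Example 3.12 and Section 4.4.3]{MS}, a non-flexible sheaf is said to satisfy the hypotheses of Theorem \ref{thm-ms}. That example treats the constant sheaf with value $Y$ on an interval as flexible. However, restriction from a compact interval to its endpoints is the diagonal $Y\to Y\times Y$, which is not a fibration if $Y$ contains a nonconstant path. So the example does not conflict with Theorem \ref{thm-flex}.
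\end{rmk}

\section{The frontier $h$-principle}\label{sec-h}

\noindent{\bf Scheme:} Section \ref{sec-univ} passes from disks of boundary conditions to arbitrary spaces of them. Section \ref{sec-bdy} uses the space of sections over the lower strata as such a space, and so attaches one stratum. Section \ref{sec-main} treats homotopy fibers and proves the main theorem. Section \ref{sec-opt} proves optimality.

\subsection{Universal equivalences}\label{sec-univ}

\begin{defn}
A map $f:E\to E'$ of spaces over $B$ is a \emph{universal equivalence} if $D\times_BE\to D\times_BE'$ is an equivalence for every disk $D\to B$.
\end{defn}

Neither $E\to B$ nor $E'\to B$ is assumed to be a fibration. The notion is closely related to Rezk's sharp maps \cite{Rez}.

\begin{lemma}\label{lem-base}
If $f$ is a universal equivalence, then $A\times_BE\to A\times_BE'$ is an equivalence for every space $A\to B$.
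\end{lemma}

\begin{proof}
The first coordinate of a test problem $D\to A\times_BE'$ is a disk $D\to A$. The problem factors through $D\times_BE\to D\times_BE'$, where it has a solution.
\end{proof}

The next lemma allows us to attach infinitely many strata at once.

\begin{lemma}\label{lem-prod}
Let $f_k:E_k\to E'_k$ be universal equivalences over $B_k$, for $k=1,2,\dots$. Then $\prod f_k$ is a universal equivalence over $\prod B_k$.
\end{lemma}

\begin{proof}
Take a test problem for a base change of $\prod f_k$, parametrized by a cube $D$. Pull everything back to $D$, as in Lemma \ref{lem-base}. Then $B_k=D$, and we are given sections $g_k:D\to E'_k$ with lifts over $\partial D$. We must solve these test problems by homotopies that all cover the \emph{same} homotopy of $D$.

We first solve one problem with a small motion of the base. Let $\Phi:D\to D$ be continuous and equal to the identity on $\partial D$, and let $\varepsilon>0$. We claim that the test problem $g_k\Phi$ has a solution $(e_k,G^k_\tau)$ with $G^k_\tau$ covering $\Phi\phi_\tau$. Here $\phi_\tau:D\to D$ is a homotopy rel $\partial D$ which starts at the identity and stays $\varepsilon$-close to it.

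To prove this, pull $f_k$ back along $\Phi$, so that $g_k\Phi$ becomes a section. Subdivide $D$ into cubes of diameter less than $\varepsilon$. Construct the solution by induction over the closed cells $c\not\subset\partial D$, requiring the homotopy on $c$ to lie over $c$. The inductive step is possible because the pulled-back map is an equivalence over the disk $c$. The projected homotopy $\phi_\tau$ maps each cell into itself, which proves the claim.

Apply the claim successively for $m=1,2,\dots$, with $\Phi=\phi^1_1\cdots\phi^{m-1}_1$, to obtain $e_m$, $G^m_\tau$ and $\phi^m_\tau$. By uniform continuity, we can choose $\varepsilon$ at stage $m$ so that
\begin{equation}\label{eq-small}
\big|\phi^{k+1}_1\cdots\phi^{m-1}_1\phi^m_\tau-\phi^{k+1}_1\cdots\phi^{m-1}_1\big|\le2^{-m}\qquad(0\le k<m,\ \tau\in I).
\end{equation}
Put $t_m=1-2^{-m}$. For $t\in[t_{m-1},t_m]$, let $\tau\in I$ be the linearly rescaled time, and set
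\[
\Theta^k_t=\phi^{k+1}_1\cdots\phi^{m-1}_1\phi^m_\tau\qquad(0\le k<m).
\]
By \eqref{eq-small}, $\Theta^k$ extends continuously to $D\times[t_k,1]$. Define the $k$-th homotopy to be
\[
g_k\Theta^0_t\ \text{ on }[0,t_{k-1}],\qquad G^k_\tau\ \text{ on }[t_{k-1},t_k],\qquad f_ke_k\Theta^k_t\ \text{ on }[t_k,1].
\]
The three pieces glue. The result is constant on $\partial D$, ends at $f_k(e_k\Theta^k_1)$, and covers $\Theta^0_t$, which does not depend on $k$.
\end{proof}

\subsection{Boundary conditions and attaching}\label{sec-bdy}
Let $Y$ be a polyhedron, $M\subset Y$ an open subset, and $\GG$ a continuous sheaf on $M$. For $V\subset Y$ open, define the space of \emph{boundary conditions}
\[
\GG^\partial(V)=\varinjlim_C\GG\big((V\cap M)\setminus C\big),
\]
where $C$ runs over the subsets of $V\cap M$ that are closed in $V$. These are the sections on deleted germinal neighborhoods of \cite[Section 4.3]{MS}. For a map $\sigma:A\to\GG^\partial(V)$, put
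\[
\GG(V;\sigma)=A\times_{\GG^\partial(V)}\GG(V\cap M).
\]
Given a morphism $\GG\to\GG'$, we write $\GG'(V;\sigma)$ for the space defined by the image of $\sigma$.

\begin{defn}\label{def-front}
$\GG$ satisfies the \emph{frontier $h$-principle} in $Y$ if $\GG(V;\sigma)\to\GG^\bullet(V;\sigma)$ is an equivalence for every open $V\subset Y$ and every disk $\sigma:D\to\GG^\partial(V)$.
\end{defn}

In other words, the map
\begin{equation}\label{eq-comp}
\GG(V\cap M)\to\GG^\partial(V)\times_{(\GG^\bullet)^\partial(V)}\GG^\bullet(V\cap M)
\end{equation}
is a universal equivalence over $\GG^\partial(V)$. By Lemma \ref{lem-base}, the disk may then be replaced by any space $A$.

The condition is unchanged if $Y$ is replaced by $\bbar M$. For a sheaf on a stratum $S$ we take $Y=\bbar S$. If $V\subset M$, then $\GG^\partial(V)$ is a point. So the frontier $h$-principle implies the parametric $h$-principle on $M$, and the two agree when $M$ is closed.

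A \emph{flexible model} of $\GG$ is a morphism $\GG\to\GG'$ to a flexible sheaf which is an equivalence on every stalk.

\begin{lemma}\label{lem-model}
Let $\GG\to\GG'$ be a flexible model, and let $\sigma:A\to\GG^\partial(V)$. Then $\GG(V;\sigma)\to\GG^\bullet(V;\sigma)$ is an equivalence if and only if $\GG(V;\sigma)\to\GG'(V;\sigma)$ is.

In particular, the parametric and the frontier $h$-principles can be tested against any flexible model, and flexible sheaves satisfy the frontier $h$-principle.
\end{lemma}

\begin{proof}
Put $W=V\cap M$. We first show that $\GG_1(W)\to\GG_1^\partial(V)$ is a fibration for every flexible $\GG_1$. A lifting problem is represented over some $W\setminus C$. Choose an open set $O\supset C$ in $V$ whose closure in $V$ lies in $W$. Lemma \ref{lem-closed} for the pair $W\setminus O\subset W$ solves the problem.

Now let $\GG_1\to\GG_2$ be a stalkwise equivalence of flexible sheaves. By Theorem \ref{thm-gromov}, it is an equivalence over $W$ and on boundary conditions. Pullbacks of fibrations are homotopy pullbacks, so $\GG_1(V;\sigma)\to\GG_2(V;\sigma)$ is an equivalence for every $\sigma$. Apply this to the morphisms $\GG'\to(\GG')^\bullet\leftarrow\GG^\bullet$, which agree on $\GG$. For the last assertion take $\GG'=\GG$.
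\end{proof}

\begin{lemma}\label{lem-union}
Let $M$ be the disjoint union of open sets $M_i$ that form a locally finite family in $Y$. If every $\GG|M_i$ satisfies the frontier $h$-principle in $Y$, then so does $\GG$.
\end{lemma}

\begin{proof}
By local finiteness, $C\subset V\cap M$ is closed in $V$ if and only if every $C\cap M_i$ is. Hence $\GG^\partial(V)=\prod_i(\GG|M_i)^\partial(V)$, and likewise for $\GG^\bullet$. So \eqref{eq-comp} is the product of the corresponding maps for the countably many $M_i$. Apply Lemma \ref{lem-prod}.
\end{proof}

Suppose now that $Z=Y\setminus M$ is a subpolyhedron, and that $\GG=\EE|M$ for a continuous sheaf $\EE$ on $Y$. Restriction from neighborhoods to deleted neighborhoods gives the \emph{attaching maps}
\[
\sigma_V:\EE(V\cap Z)\to\GG^\partial(V).
\]

\begin{prop}\label{prop-attach}
$\EE$ satisfies the parametric $h$-principle if and only if
\begin{enumerate}
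\item $\EE|Z$ satisfies the parametric $h$-principle, and
\item $\GG(V;\sigma_V)\to\GG^\bullet(V;\sigma_V)$ is an equivalence for every open $V\subset Y$.
\end{enumerate}
Condition (2) holds whenever $\GG$ satisfies the frontier $h$-principle.
\end{prop}

\begin{proof}
The sheaf $\EE^\bullet|Z$ is a flexible model of $\EE|Z$. So (1) says that the maps
\[
\Delta_V:\EE(V\cap Z)\to\EE^\bullet(V\cap Z)
\]
are equivalences. This follows from the parametric $h$-principle for $\EE$ by passing to colimits. We may therefore assume (1).

Apply the sheaf axiom to the cover of $V$ by $V\cap M$ and $V\setminus C$, and take the colimit over $C$. As in \cite[Section 4.3]{MS}, we obtain
\[
\EE(V)=\EE(V\cap Z)\times_{\GG^\partial(V)}\GG(V\cap M)=\GG(V;\sigma_V).
\]
The analogous formula holds for $\EE^\bullet$, whose restriction to $M$ is $\GG^\bullet$. Hence $\EE(V)\to\EE^\bullet(V)$ factors as
\[
\GG(V;\sigma_V)\to\GG^\bullet(V;\sigma_V)=\EE(V\cap Z)\times_{\EE^\bullet(V\cap Z)}\EE^\bullet(V)\to\EE^\bullet(V).
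\]
The last arrow is the pullback of $\Delta_V$ along $\EE^\bullet(V)\to\EE^\bullet(V\cap Z)$, which is a fibration by Lemma \ref{lem-closed}. So it is an equivalence, and the composite is an equivalence exactly when the first arrow is. The final assertion is Lemma \ref{lem-base}.
\end{proof}

\subsection{$h$-principle from frontier conditions}\label{sec-main}

\begin{lemma}\label{lem-ext}
Let $q:\EE\to\BB$ be a morphism of continuous sheaves on the open set $M\subset Y$. Suppose that
\begin{enumerate}
\item $\BB$ satisfies the frontier $h$-principle in $Y$,
\item for every open $V\subset Y$ and every $\psi\in\BB(V\cap M)$, the sheaf $\hofib(q;\psi)$ satisfies the frontier $h$-principle in $V$.
\end{enumerate}
Then $\EE$ satisfies the frontier $h$-principle in $Y$.
\end{lemma}

\begin{proof}
For $\sigma:D\to\EE^\partial(V)$, consider the square
\[
\begin{CD}
\EE(V;\sigma)@>>>\EE^\bullet(V;\sigma)\\
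@VVV @VVV\\
\BB(V;q\sigma)@>>>\BB^\bullet(V;q\sigma).
\end{CD}
\]
The bottom arrow is an equivalence by (1). So it suffices to compare the vertical homotopy fibers over each point $(a_0,\psi)\in\BB(V;q\sigma)$ and its image.

Put $\HH=\hofib(q;\psi)$ and $\HH'=\hofib(q^\bullet;\Delta\psi)$. An element of the left homotopy fiber consists of a path $\alpha$ in $D$ ending at $a_0$, a section $e\in\EE(V\cap M)$, and a path $\gamma$ from $qe$ to $\psi$. The constraints are that $e$ has boundary condition $\sigma\alpha(0)$ and that $\gamma$ has boundary condition $q\sigma\alpha$. The same description applies to families.

Filtered colimits commute with homotopy fibers, so $\HH^\partial(V)$ is the homotopy fiber of $\EE^\partial(V)\to\BB^\partial(V)$. Let $A$ be the space of paths in $D$ ending at $a_0$, and define
\[
\theta:A\to\HH^\partial(V),\qquad\theta(\alpha)=(\sigma\alpha(0),q\sigma\alpha).
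\]
The left homotopy fiber is then exactly $\HH(V;\theta)$. In the same way, the right one is $\HH'(V;\theta)$.

The sheaf $\HH'$ is flexible by Lemma \ref{lem-hofib}(1), and $\HH\to\HH'$ is a stalkwise equivalence by Theorem \ref{thm-gromov}(1). Thus $\HH'$ is a flexible model of $\HH$. By (2) and Lemmas \ref{lem-base} and \ref{lem-model}, $\HH(V;\theta)\to\HH'(V;\theta)$ is an equivalence.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Let $\FF$ be a stratified continuous sheaf. Each of the following conditions implies the next.
\begin{enumerate}
\item Every $\FF_S$ satisfies the frontier $h$-principle. For all $S<L$, all open $V\subset\bbar S$ and all $\psi\in\FF_S(V\cap S)$, the sheaf $\HH^L_S(\psi)$ satisfies the frontier $h$-principle in $V$.
\item For all $S\le L$, the sheaf $\FF_{\bbar L}|S$ satisfies the frontier $h$-principle.
\item $\FF$ satisfies the parametric $h$-principle.
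\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-ext}, (1) implies (2). Assume (2) and fix $L$. Let $Y_k$ be the union of the strata of $\bbar L$ of dimension at most $k$. This is a closed subpolyhedron, and $Y_{-1}=\emptyset$.

The $k$-dimensional strata are open in $Y_k$ and form a locally finite family. By Lemma \ref{lem-union}, $\FF_{\bbar L}|(Y_k\setminus Y_{k-1})$ satisfies the frontier $h$-principle in $Y_k$. Proposition \ref{prop-attach} and induction on $k$ show that $\FF_{\bbar L}|Y_k$ satisfies the parametric $h$-principle. Take $k=\dim L$.
\end{proof}

By Theorem \ref{thm-flex} and Lemma \ref{lem-model}, the hypotheses of Theorem \ref{thm-ms} imply (1), even if they are imposed only for a full collection of base sections.

\subsection{Optimality}\label{sec-opt}

\begin{proof}[Proof of Theorem \ref{thm-opt}]
Proposition \ref{prop-attach} shows that (1) implies (2). Assume (2). Let $V_0\subset\bbar S$ be open and let $\sigma:D\to\GG^\partial(V_0)$. We shall realize $\sigma$ as an attaching map.

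Embed $\partial S$ as a closed subpolyhedron of codimension at least two in some $Z=\R^N$. Put $Y=\bbar S\cup_{\partial S}Z$, with one new stratum $Z\setminus\partial S$. Then $S=Y\setminus Z$ is open. The set $V_1=V_0\cup(Z\setminus\partial S)$ is open in $Y$, and $V_1\cap\bbar S=V_0$. Moreover $V_1\cap Z$ is connected, since it contains the connected dense subset $Z\setminus\partial S$ of $Z$.

Define a sheaf $\CC$ on $Z$ by
\[
\CC(O)=\begin{cases}D^{\pi_0(O)}&\text{if }O\subset V_1,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Replacing $D$ by a point gives a sheaf $\CC'$ whose spaces of sections are points or empty. It is flexible, and $\CC\to\CC'$ is an equivalence over every open set. By Lemma \ref{lem-model}, $\CC$ satisfies the parametric $h$-principle.

Let $j:S\to Y$ be the inclusion. Then $\GG^\partial(V)=(j_*\GG)(V\cap Z)$. So $\sigma$ defines, by restriction to components, a morphism $\CC\to(j_*\GG)|Z$. Put
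\[
\EE(V)=\CC(V\cap Z)\times_{\GG^\partial(V)}\GG(V\cap S).
\]
This is a fiber product of sheaves on $Y$. Restriction commutes with fiber products, so $\EE|S=\GG$ and $\EE|Z=\CC$. By (2), $\EE$ satisfies the parametric $h$-principle.

Since $V_1\cap Z$ is connected, the attaching map $\sigma_{V_1}$ is $\sigma$. Proposition \ref{prop-attach} now shows that $\GG(V_0;\sigma)\to\GG^\bullet(V_0;\sigma)$ is an equivalence.
\end{proof}

\begin{rmk}
If $\partial S$ is a single point, the proof works with $Y=\bbar S$, and every sheaf on a point is flexible. In this case the frontier $h$-principle is exactly the weakest property of $\FF_S$ that can replace flexibility in Theorem \ref{thm-ms} for $X=\bbar S$.
\end{rmk}

We turn to the negative answer to Question \ref{qn-iff}. The same examples will show that Theorem \ref{thm-open} is sharp.

Let $M$ be a component of a stratum $S$, of dimension $n\ge1$. Let $\GG_M$ be the sheaf of smooth $(n-1)$-forms $\alpha$ on $M$, with coefficients in the orientation bundle, such that the density $d\alpha$ is positive. This is an open differential relation, so $\GG_M$ is microflexible \cite[Section 1.4.2]{Gro}. It is invariant under local diffeomorphisms.

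\begin{prop}\label{prop-eg}
Suppose that $\bbar M$ is compact. Consider stratified sheaves $\FF$ on $X$ of the form $\FF_{\bbar L}=\EE|\bbar L$, where $\EE$ is a continuous sheaf on $X$ with $\EE|M=\GG_M$ and $\EE|(X\setminus M)=*$.
\begin{enumerate}
\item Some such $\FF$ does not satisfy the parametric $h$-principle.
\item If $M\ne\bbar M$, some such $\FF$ satisfies the parametric $h$-principle.
\end{enumerate}
All these stratified sheaves have the same $\FF_T$, $\FF_{\bbar L}|T$ and $\HH^L_T(\psi)$, for all strata $T<L$.
\end{prop}

\begin{proof}
Let $\alpha_0$ be a twisted $(n-1)$-form on $M$ such that $\mu=d\alpha_0$ is integrable, and positive outside a compact set. It defines a boundary condition for $\GG_M$ in $\bbar M$. Put
\[
\EE(V)=\GG_M(V\cap\bbar M;\alpha_0).
\]
This sheaf has the required restrictions. Its spaces of sections are convex and its stalks are nonempty. So $*$ is a flexible model, and the parametric $h$-principle holds if and only if all the spaces $\FF_{\bbar L}(V)$ are nonempty.

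If $M$ is noncompact, then every density on $M$ is exact, so we may choose $\mu$ freely. When $\mu>0$ everywhere, $\alpha_0$ is a global section. This proves (2).

For (1), choose $\mu$ with $\int_M\mu=0$, taking $\alpha_0=0$ if $M$ is compact. A section $\alpha\in\FF_{\bbar S}(\bbar S)$ would agree with $\alpha_0$ outside a compact subset of $M$. Stokes' theorem would give $\int_Md\alpha=0$, contradicting $d\alpha>0$.

The last assertion holds because all the morphisms $\res^L_T$ are identities.
\end{proof}

\section{Microflexibility and open stratified spaces}\label{sec-micro}

\subsection{Diff-invariance}\label{sec-diff}
A continuous sheaf $\GG$ on a manifold $O$ is \emph{$\diff(O)$-invariant} if the smooth open embeddings $g:O_1\to O_2$ between open subsets induce maps $g^*:\GG(O_2)\to\GG(O_1)$. These maps are required to be functorial, to extend the restriction maps, and to be continuous for families of embeddings and sections. The action extends to $\GG^\bullet$, by sending $x\mapsto s_x$ to $x\mapsto g^*s_{g(x)}$. It preserves holonomic families.

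\begin{theorem}\cite[pp.~78--79]{Gro}\label{thm-micro}
If $\GG$ is microflexible and $\diff(O)$-invariant, then its restriction to every piecewise smooth polyhedron of positive codimension in $O$ is flexible.
\end{theorem}

A sheaf $\GG$ on a manifold is \emph{locally invariant} if the manifold is covered by open sets $O$ such that $\GG|O$ is $\diff(O)$-invariant. We call these \emph{invariant sets}. The actions need not agree on overlaps. An isotopy with compact support in an invariant set acts on $\GG$ and $\GG^\bullet$, and leaves sections unchanged outside its support.

\subsection{Strata with noncompact closure}
In this subsection, $M$ is a component of a stratum, of dimension $n\ge1$, and $\bbar M$ is noncompact. Fix an open set $V\subset\bbar M$ and put $W=V\cap M$.

We adapt the classical compression of an open manifold towards a skeleton of positive codimension (see \cite{Phi} and \cite[Chapters 4 and 7]{EM}). Here the compression has to be the identity near the frontier.

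\begin{lemma}\label{lem-push}
Let $\Gamma\subset W$ be discrete and closed in $V$, and let $\mathcal U$ be an open cover of $W$. There are isotopies $g^1_t,g^2_t,\dots$ of $W$, starting at the identity, such that
\begin{enumerate}
\item each has compact support in a member of $\mathcal U$,
\item the supports form a locally finite family in $V$,
\item every compact subset of $W$ is disjoint from $g^k_1\cdots g^1_1(\Gamma)$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{bounded} if it is relatively compact in $V$. We claim that for compact $K\subset V$, the union of the bounded components of $W\setminus K$ is bounded.

Let $G$ be a bounded component. Its closure meets $K$. Otherwise $G$ would be open and closed in $M$, so that $G=M$ would have compact closure. In particular there are no bounded components when $K=\emptyset$.

Let $K'$ be a compact neighborhood of $K$ in $V$. Then $G$ either lies in $K'$ or meets the boundary of $K'$. Since $M$ is a union of open simplices, each point of that boundary has a neighborhood in $V\setminus K$ whose intersection with $M$ has finitely many components. By compactness, only finitely many $G$ meet the boundary. This proves the claim.

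Choose compact sets $\emptyset=K_0=K_1\subset K_2\subset\cdots$ whose interiors cover $V$, such that $K_{j+1}$ contains all bounded components of $W\setminus K_j$. Let $j\ge1$, and suppose that $\Gamma$ has been moved off $K_j$. Each of the finitely many points of $\Gamma\cap K_{j+1}$ lies in an unbounded component $G$ of $W\setminus K_{j-1}$.

If $n\ge2$, slide these points one at a time into $G\setminus K_{j+1}$. Use paths in $G$ and supports that avoid the other points of $\Gamma$.

If $n=1$, then $G$ is an open arc in a locally finite graph, and one of its ends leaves every compact subset of $V$. Take the point of $\Gamma\cap K_{j+1}\cap G$ farthest from that end. Slide it towards that end, past $K_{j+1}\cap G$, keeping the points of $\Gamma$ behind it fixed. The points ahead of it remain ahead of it.

In both cases $\Gamma$ has been moved off $K_{j+1}$. Each slide can be made in finitely many steps that satisfy (1) and have support in $W\setminus K_{j-1}$. Listing all the steps for $j=1,2,\dots$, and adding identity isotopies if the list is finite, gives the lemma.
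\end{proof}

\begin{prop}\label{prop-micro}
Every microflexible locally invariant sheaf $\GG$ on $M$ satisfies the frontier $h$-principle in $\bbar M$.
\end{prop}

\begin{proof}
Consider a test problem $(a,F)$ for $\GG(V;\sigma)\to\GG^\bullet(V;\sigma)$. The family $F:D\to\GG^\bullet(W)$ is holonomic on $\partial D$. It is also holonomic over $W\setminus C$, for some $C\subset W$ closed in $V$. We keep $a$ fixed. It suffices to deform $F$ to a holonomic family by a homotopy which stays holonomic on $\partial D$, and which is constant outside a subset of $W$ that is closed in $V$.

\smallskip
\noindent{\bf Step 1: The skeleton.}
Choose an open set $O\supset C$ in $V$ whose closure $C'$ in $V$ lies in $W$. Take a smooth triangulation of $W$ so fine that each simplex lies in an invariant set, and each simplex that meets $C$ lies in $O$. Let $T$ be the $(n-1)$-skeleton. Let $A$ be the union of the closed simplices disjoint from $C$. Then $A\supset W\setminus O$, and $F$ is holonomic over $A$.

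By Theorem \ref{thm-micro} and Lemma \ref{lem-sum}, $\GG|T$ is flexible. By Lemma \ref{lem-rel}, we can make $F$ holonomic over $T$ by a homotopy that is constant over $T\cap A$ and on $\partial D$. Glue it to the constant homotopy over $A$, and extend it to $W$, rel $\partial D$, by Lemma \ref{lem-closed}. We may thus assume that $F$ is holonomic over an open set $W'\supset T\cup A$.

\smallskip
\noindent{\bf Step 2: Shrinking the holes to points.}
Let $B_i\cong\R^n$ be the open $n$-simplices not contained in $A$, and let $\Gamma$ be the set of their origins. The $B_i$ lie in $C'$, so they form a locally finite family in $V$. Hence $\Gamma$ is discrete and closed in $V$.

Each $B_i\setminus W'$ is compact. Choose a radial isotopy $\rho_t$ of self-embeddings of $B_i\setminus\{0\}$, equal to the identity outside a ball, with $\rho_0=\mathrm{id}$ and $\rho_1(B_i\setminus\{0\})\subset W'$. Acting in all the $B_i$ at once gives operators $\rho_t^*$ on formal sections over $W\setminus\Gamma$. The family $\rho_1^*F$ is holonomic over all of $W\setminus\Gamma$.

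\smallskip
\noindent{\bf Step 3: Removing the points.}
Apply Lemma \ref{lem-push} to $\Gamma$ and the cover by invariant sets. Write $g_*=(g^{-1})^*$ and put
\[
R_ts=\lim_{k\to\infty}(g^k_t)_*\cdots(g^1_t)_*s.
\]
Over a relatively compact open subset of $W$, the sequence is constant from some index on, and this index does not depend on $s$ or $t$. So $R_t$ is a continuous family of self-maps of $\GG^\bullet(W)$, with $R_0=\mathrm{id}$. By Lemma \ref{lem-push}(3), the same formula defines a map $R_1:\GG^\bullet(W\setminus\Gamma)\to\GG^\bullet(W)$. All these maps preserve holonomic families.

Now follow the homotopy $R_tF$ by the homotopy $R_1\rho_t^*F$. Both are defined over all of $W$ and are holonomic on $\partial D$. The final family $R_1\rho_1^*F$ is holonomic. Nothing changes outside the union of $C'$ with the supports of the $g^k_t$. This union lies in $W$, and is closed in $V$ by Lemma \ref{lem-push}(2).
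\end{proof}

\subsection{The $h$-principle on open stratified spaces}
Different hypotheses may be used on different strata.

\begin{theorem}\label{thm-mixed}
Let $\FF$ be a stratified continuous sheaf. Suppose that for all $S\le L$ and every component $M$ of $S$, one of the following holds.
\begin{enumerate}
\item $\FF_{\bbar L}|M$ is flexible.
\item $M$ is closed in $X$, and $\FF_{\bbar L}|M$ satisfies the parametric $h$-principle.
\item $\bbar M$ is noncompact, and $\FF_{\bbar L}|M$ is microflexible and locally invariant.
\end{enumerate}
Then $\FF$ satisfies the parametric $h$-principle.
\end{theorem}

\begin{proof}
In each case $\FF_{\bbar L}|M$ satisfies the frontier $h$-principle, by Lemma \ref{lem-model}, Definition \ref{def-front} and Proposition \ref{prop-micro} respectively. By Lemma \ref{lem-union}, so does $\FF_{\bbar L}|S$. Apply Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-open}]
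Let $X$ be open, and let $\FF$ be as in (2). By Theorem \ref{thm-flex}, every $\FF_{\bbar L}|S$ is microflexible. Every sheaf on a point is flexible. So Theorem \ref{thm-mixed} applies, with case (1) in dimension zero and case (3) in positive dimensions.

If $X$ is not open, Proposition \ref{prop-eg}(1) gives a stratified sheaf that does not satisfy the parametric $h$-principle. Its restrictions to components of strata are $\GG_M$ or $*$, which are microflexible and invariant. Its homotopy fiber sheaves are microflexible by Lemma \ref{lem-hofib}(1).
\end{proof}

\begin{rmk}
Let $X$ be arbitrary, and let $\FF$ satisfy the hypotheses in Theorem \ref{thm-open}(2). Suppose that a closed set $K\subset X$ meets each stratum in a countable union of smooth submanifolds of positive codimension. Then Theorems \ref{thm-flex} and \ref{thm-micro} and Lemma \ref{lem-sum} show that every $\FF_{\bbar L}|(K\cap\bbar L)$ is flexible. This strengthens the conclusion of \cite[Theorem 1.6]{MS} to the relative parametric $h$-principle.
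\end{rmk}

\subsection{Application: Submersions}
Let the stratified space $X$ be a closed subset of a smooth manifold $N_1$, with smooth submanifolds as strata. Call $X$ \emph{smoothly locally trivial} if each point of each stratum $S$ has a chart $\R^n\times\R^m$ in $N_1$ in which $S=\R^n\times\{0\}$, and every stratum is the product of $\R^n$ with a subset of $\R^m$. Manifolds with corners and normal crossing divisors have such charts.

\begin{cor}
Let $X\subset N_1$ be smoothly locally trivial, and open as a stratified space. Let $N_2$ be a manifold. Let $\EE$ be the restriction to $X$ of the sheaf of smooth maps from $N_1$ to $N_2$ whose restrictions to all strata are submersions. Then $\EE$ satisfies the parametric $h$-principle, and so does the stratified sheaf $\{\EE|\bbar L\}$.
\end{cor}

\begin{proof}
In a chart as above, the tangent spaces of all strata contain $\R^n\times\{0\}$. So if a $1$-jet at a point of $S$ is surjective on the tangent space of $S$, then nearby jets over $X$ are surjective on the tangent spaces of their strata. Since $X$ is closed, the differential relation is open. Hence $\EE$ is microflexible.

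Embeddings $g$ of open subsets of $\R^n$ act through $g\times\mathrm{id}$, so $\EE|S$ is locally invariant. As in the proof of Theorem \ref{thm-mixed}, every $\EE|S$ satisfies the frontier $h$-principle. The induction over skeleta in Theorem \ref{thm-main} applies both to $X$ and to each $\bbar L$.
\end{proof}

When $X=N_1$ has a single stratum, this is the sheaf-theoretic form of Phillips' theorem \cite{Phi}. The sheaf $\EE$ is not flexible even for $X=N_1=N_2=\R$: the germs of an increasing function at two points can be translated until they have no common extension with nonvanishing derivative. By Theorem \ref{thm-flex}, such sheaves do not satisfy the hypotheses of Theorem \ref{thm-ms}.

\end{document}
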